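\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\dd}{\mathrm d}
\newcommand{\qs}{\mathrm{qs}}
\newcommand{\Lip}{\mathrm{Lip}}

\title{\sc Conditional Speed and Shape of Stochastic Travelling Waves on Unbounded Time Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study planar travelling waves for reaction-diffusion systems on cylinders, forced by weak, translationally invariant multiplicative noise. We show that, conditional on the survival of the wave, the small noise expansion of van den Bosch, Hamster and Hupkes is valid at all times, with a residual of the natural order. We also identify the optimal exponent in their exit-time bound. For a family of arbitrarily small neighbourhoods of the wave we prove that there is a unique quasi-stationary distribution and that the conditional speed converges as time tends to infinity. Both limits admit expansions in even powers of the noise strength. Neither compactness nor non-degeneracy of the noise is required.
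\end{abstract}

\section{Introduction}

The goal of this paper is to determine the long-time speed and shape of travelling waves for the system
\begin{equation}\label{eq:spde}
\dd u=[\Delta u+f(u)]\,\dd t+\sigma g(u)\,\dd W^Q_t
\end{equation}
on $\mathcal D=\R\times\mathbb T^{d-1}$, $d\ge1$. The noise is white in time and translationally invariant in space. For $\sigma=0$ we assume that there is a spectrally stable wave $\Phi_0(x-c_0t)$. Since the noise may eventually destroy this wave, its long-time properties have to be conditioned on its survival.

\paragraph{Stochastic freezing}
The approach developed in \cite{HHa,BH} uses a phase $\Gamma$ to write $u(x+\Gamma(t),x_\perp,t)=\Phi_0(x)+V(x,x_\perp,t)$. For initial perturbations of size $\delta$, van den Bosch, Hamster and Hupkes \cite{BHH} decompose
\[
V=Y_1+\dots+Y_{r-1}+Z,
\]
where $Y_j$ has order $j$ in $(\sigma,\delta)$. Their main result \cite[Thm.~2.4]{BHH} concerns the first time $t_{\rm st}$ at which one of these terms exceeds a threshold governed by a parameter $\eta$. It states that
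\begin{equation}\label{eq:old}
\PP(t_{\rm st}<T)\le 2T\exp\big(-\mu(\eta/\sigma^2)^{1/r}\big).
\end{equation}
From this they derive expansions for the conditional shape and speed, with error $O(\sigma^{r-1/2})$, up to a time of size $\exp(\frac12\mu\sigma^{-1/(2r-1)})$. This is far shorter than the time $\exp(\mu/\sigma^2)$ for which the wave is known to persist \cite{BH}.

\paragraph{Residual bounds}
We remove the time horizon under the same hypotheses. The idea is to control the single quantity
\[
\rho\approx\|Y_1\|^2+\|Y_2\|^{2/2}+\dots+\|Y_{r-1}\|^{2/(r-1)}+\|Z\|^{2/r}
\]
by an exponential Lyapunov function. For a large class of exit times $\tau$ this gives, for $\delta=0$,
\[
\PP\big(\rho(t)\ge x\,\big|\,\tau>t\big)\le Ke^{-\mu x/\sigma^2}\qquad\text{for all }t\ge0 .
\]
Thus $Z=O(\sigma^r)$ uniformly in time, even when survival has become arbitrarily unlikely. The same function yields a sharper form of \eqref{eq:old}, whose exponent we show to be optimal.

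\paragraph{Conditional expectations}
It follows that the conditional shape and speed are, after a transient, exponentially close to quantities that depend neither on time nor on $\tau$. It is natural to ask whether they actually converge. We prove that they do when $\tau$ is the exit time from any sufficiently small ball, in a Sobolev norm for which the linearised flow is dissipative. In particular,
\begin{equation}\label{eq:goal}
\lim_{T\to\infty}\frac2T\,\E\big[\Gamma(T)-\Gamma(\tfrac12T)\,\big|\,\tau>T\big]
=c^{\qs}=c_0+c_2\sigma^2+c_4\sigma^4+\dots+O(\sigma^r).
\end{equation}
This turns the heuristic definition of the observed speed in \cite[\S1]{BHH} into a true limit. The obstacle is that two nearby solutions can have different fates at the boundary, where the noise may degenerate. We show that solutions rarely graze the boundary, and insert this estimate into a renewal equation.

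\paragraph{Broader context}
Persistence on exponentially long timescales is established in \cite{HHb,BH,Mac,vW}. A fluctuation theorem for pushed fronts with weak Wright--Fisher noise appears in \cite{EFHP}, while stationary stochastic waves for scalar equations with scalar noise are constructed in \cite{TW} by ordering arguments. The closest result to \eqref{eq:goal} is due to Adams \cite{Ad}, who obtains quasi-stationary and quasi-ergodic measures for compact semigroups and non-degenerate additive noise. The problem on unbounded domains is mentioned in \cite{Ad0}. Champagnat, Strickler and Villemonais \cite{CSV} derive quasi-stationarity from contracting couplings, for Lipschitz killing rates rather than absorption at a boundary.

Several of our tools are classical. The dissipative norm is that of Lyapunov and Datko \cite{Da}, and energy estimates were applied to stochastic waves by Stannat \cite{St}. We also use operator renewal equations in the spirit of \cite{Sa}, and the Nagaev--Guivarc'h method for central limit theorems.

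\paragraph{Outline}
The results are formulated in \S\ref{sec:mr}. In \S\ref{sec:en} we derive energy estimates, which we apply to the residual in \S\ref{sec:res} and to conditional expectations in \S\ref{sec:ce}. The boundary estimate is obtained in \S\ref{sec:bd} and the limits $T\to\infty$ in \S\ref{sec:qs}.

\section{Main Results}\label{sec:mr}

We fix integers $k>d/2$ and $r\ge3$ and write $k_j=k+r+1-j$. We use the norms $\|v\|_m=\|(1-\Delta)^{m/2}v\|_{L^2}$ on $H^m=H^m(\mathcal D;\R^n)$ and write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product.

\subsection{Assumptions}

The following hypotheses are those of \cite{BHH}. They are in force throughout the paper.
\begin{itemize}
\item[(HNL)] The functions $f\in C^{k+r+1}(\R^n;\R^n)$ and $g\in C^{k+r+2}(\R^n;\R^{n\times n_0})$ vanish at two points $u_\pm$. They and their derivatives up to the stated orders are globally Lipschitz.
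\item[(HTw)] The profile $\Phi_0$ solves $\Phi_0''+c_0\Phi_0'+f(\Phi_0)=0$, and $(\Phi_0,\Phi_0')\to(u_\pm,0)$ exponentially as $x\to\pm\infty$. On $L^2(\R;\R^n)$, the operator $\mathcal L_{\rm tw}=\partial_x^2+c_0\partial_x+Df(\Phi_0)$ has an algebraically simple eigenvalue at zero. Its remaining spectrum has real part less than $-2\beta_{\rm tw}<0$.
\item[(Hq)] We have $Qv=q*v$ with $q\in L^1\cap H^l$ for some integer $l>2k_1+d/2$. The kernel $q$ is even, takes values in the symmetric $n_0\times n_0$ matrices and has a non-negative definite Fourier transform.
\item[(H$V_*$)] We have $\|V_*\|_{k_1}=1$ and $\langle V_*,\psi\rangle=0$.
\end{itemize}
Here $\psi$ spans the kernel of $\mathcal L_{\rm tw}^*$. We view it as a function on $\mathcal D$ with $\langle\Phi_0',\psi\rangle=1$. We write
\[
L=\mathcal L_{\rm tw}+\Delta_{x_\perp},\qquad P^\perp=I-\langle\cdot,\psi\rangle\Phi_0',\qquad L^2_Q=Q^{1/2}L^2,\qquad HS^m=HS(L^2_Q;H^m).
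\]
The spectral gap gives $\|e^{tL}P^\perp\|_{L^2\to L^2}\le Me^{-\beta t}$, with $\beta>0$ as in \cite[\S\S2--3]{BHH}.

By G\aa rding's inequality we may fix $\kappa_*>0$ with $2\langle Lv,v\rangle_{H^m}\le-\|v\|_{m+1}^2+\kappa_*\|v\|_0^2$ for $k\le m\le k_1$. We then introduce
\begin{equation}\label{eq:norm}
\mathfrak b(v,w)=\int_0^\infty\langle e^{tL}P^\perp v,e^{tL}P^\perp w\rangle\,\dd t,\qquad (v,w)_m=\langle v,w\rangle_{H^m}+\kappa_*\mathfrak b(v,w).
\end{equation}
The associated norm $|\cdot|_m$ is equivalent to $\|\cdot\|_m$.

\subsection{Taylor expansion}

For small $v$ we write $u=\Phi_0+v$ and $\chi(v)=-\langle u,\psi'\rangle^{-1}$. For $e\in L^2_Q$ we set
\[
b(v)e=-\chi(v)\langle g(u)e,\psi\rangle,\qquad \nu(v)=\tfrac12\|b(v)\|^2,\qquad \mathcal K(v)=-\chi(v)\,g(u)\,Q[g(u)^\top\psi].
\]
With $\mathcal N_f(v)=f(u)-f(\Phi_0)-Df(\Phi_0)v$ we further define
\begin{equation}\label{eq:coef}
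\begin{aligned}
\mathcal G_\sigma(v)&=\mathcal N_f(v)+\sigma^2[\nu(v)\partial_x^2u+\partial_x\mathcal K(v)],& a_\sigma(v)&=-\chi(v)\langle\mathcal G_\sigma(v),\psi\rangle,\\
F_\sigma(v)&=\mathcal G_\sigma(v)+a_\sigma(v)\partial_xu,&\mathcal S(v)e&=g(u)e+[b(v)e]\,\partial_xu .
\end{aligned}
\end{equation}
Both $F_\sigma(v)$ and $\mathcal S(v)e$ are orthogonal to $\psi$. As long as $V$ is small, the frozen system of \cite[\S2.2, App.~A]{BHH} reads
\begin{equation}\label{eq:frozen}
\dd V=[LV+F_\sigma(V)]\,\dd t+\sigma\mathcal S(V)\,\dd W,\qquad
\dd\Gamma=[c_0+a_\sigma(V)]\,\dd t+\sigma b(V)\,\dd W .
\end{equation}
Here $W$ is the noise seen from the moving frame, which is again a cylindrical $Q$-Wiener process. We take $\Gamma(0)=0$ and, unless stated otherwise, $V(0)=\delta V_*$.

Let $N_j$ and $B_j$ be the coefficients of $\epsilon^j$ in the formal expansions of $F_{\epsilon\sigma}(y)$ and $\epsilon\sigma\mathcal S(y)$, with $y=\sum_i\epsilon^iY_i$. They involve only $Y_1,\dots,Y_{j-1}$. For $1\le j<r$, the expansion functions are the continuous $H^{k_j}$-valued solutions to
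\begin{equation}\label{eq:Y}
\dd Y_j=[LY_j+N_j]\,\dd t+B_j\,\dd W,\qquad Y_j(0)=\delta V_*\mathbf 1_{j=1};
\end{equation}
see \cite[Prop.~2.1]{BHH}. They are orthogonal to $\psi$. We write $Y=Y_1+\dots+Y_{r-1}$ and $Z=V-Y$.

\subsection{Residual estimates}

We measure the terms of the expansion by
\[
\mathcal N_{\rm res}(t)=\|Z(t)\|_k^2+\int_0^te^{-2\beta(t-s)}\|Z(s)\|_{k+1}^2\,\dd s,\qquad
\rho(t)=\sum_{j=1}^{r-1}\|Y_j(t)\|_{k_j}^{2/j}+\mathcal N_{\rm res}(t)^{1/r}.
\]
Writing $\alpha^2=\delta^2+\sigma^2\ln T$, the stopping time in \eqref{eq:old} is, apart from being capped at $T$,
\[
t_{\rm st}=\inf\Big\{t\ge0:\ \sum_{j=1}^{r-1}\alpha^{2(r-j)}\|Y_j(t)\|_{k_j}^2+\mathcal N_{\rm res}(t)>\eta\alpha^{2(r-1)}\Big\}.
\]
We also write $\tau_\eta=\inf\{t\ge0:|V(t)|_k^2\ge\eta\}$ and $\tau_{\max}=\tau_{\eta_0}$, where $\eta_0>0$ is a small constant that is fixed in \S\ref{sec:en}.

We say that a stopping time $\tau\le\tau_{\max}$ has \emph{margin} $\lambda$ if $\rho(\tau)\ge\lambda$ whenever $\tau<\infty$. Note that $|V|_k^2\le K\rho$ when $\rho\le1$. Hence the exit time from any neighbourhood of zero that lies in $\{|v|_k^2<\eta_0\}$ has a margin that is independent of $\sigma$. For $\tau_\eta$ this margin is proportional to $\eta$.

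\begin{thm}[see \S\ref{sec:res}]\label{thm:res}
There are positive constants $\sigma_0,\delta_0,\kappa,\mu,\gamma,K$ so that the following holds for all $0<\sigma\le\sigma_0$ and $0\le\delta\le\delta_0$.
\begin{itemize}
\item[(i)] For all $T\ge1$ and $x>0$ we have
\[
\PP\Big(\sup_{t\le T\wedge\tau_{\max}}\big[\rho(t)-K\delta^2e^{-\gamma t}\big]\ge x\Big)\le KTe^{-\mu x/\sigma^2}.
\]
\item[(ii)] If $\tau$ has margin $\lambda\ge K(\sigma^2+\delta^2)$, then for all $0\le s\le t<\infty$ and $x>0$ we have
\begin{align}
\PP(\tau>t\mid\tau>s)&\ge\exp\big(-K(1+t-s)e^{-\mu\lambda/\sigma^2}\big),\label{eq:surv}\\
\PP\big(\rho(t)\ge x+K\delta^2e^{-\gamma t}\,\big|\,\tau>t\big)&\le Ke^{-\mu x/\sigma^2}.\label{eq:condtail}
\end{align}
\item[(iii)] If $T\ge3$, $\eta\le\kappa$ and $\alpha^2\le\kappa\eta$, then $t_{\rm st}$ has margin $(\eta/r)^{1/r}\alpha^{2-2/r}$ and
\begin{equation}\label{eq:new}
\PP(t_{\rm st}<T)\le\exp\big(-\mu\,\eta^{1/r}\alpha^{2-2/r}/\sigma^2\big).
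\end{equation}
\end{itemize}
\end{thm}

The main novelty is (ii). Since $\alpha\ge\sigma$, the bound \eqref{eq:new} implies \eqref{eq:old} after adjusting constants. For $\delta=0$, its exponent occurs in time-transformed form inside the proof of \cite[Prop.~8.8]{BHH}. Our next result shows that this exponent cannot be improved. In particular, the rate $\eta/\sigma^2$ obtained for $V$ itself in \cite{BH} does not extend to $t_{\rm st}$.

\begin{prop}[see \S\ref{sec:res}]\label{prop:sharp}
For each $r\ge3$ there are a system that satisfies our hypotheses and constants $\kappa,K>0$ so that
\[
\PP(t_{\rm st}<T)\ge\exp\big(-K\eta^{1/r}\alpha^{2-2/r}/\sigma^2\big)
\]
whenever $\delta=0$, $T\ge3$, $\eta\le\kappa$ and $\alpha^2\le\kappa\eta$.
\end{prop}

\subsection{Wave properties}

We consider functionals with values in a Hilbert space that satisfy the following condition.
\begin{itemize}
\item[(H$\phi$)] The map $\phi$ is $C^r$-smooth with bounded derivatives on $\{v\in H^k:\|v\|_k^2<9\eta_0\}$.
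\end{itemize}

\begin{thm}[see \S\ref{sec:ce}]\label{thm:ce}
For each $0<\sigma\le\sigma_0$ there are a probability measure $\pi_\sigma$ on $\{|v|_k^2\le4\eta_0\}$ and a speed $c_\sigma$ with the following properties. Suppose that $\phi$ satisfies \textnormal{(H$\phi$)}, that $\delta\le\delta_0$ and that $\tau$ has margin $\lambda\ge K(\sigma^2+\delta^2)$.
\begin{itemize}
\item[(i)] For all $t\ge0$ and $t\le T\le t+e^{\mu\lambda/\sigma^2}$ we have
\[
\big\|\E[\phi(V(t))\mid\tau>T]-\pi_\sigma(\phi)\big\|\le K_\phi\big[(\sigma+\delta)e^{-\gamma t}+e^{-\mu\lambda/\sigma^2}\big].
\]
\item[(ii)] For all $T\ge1$ and $0\le s\le T/2$ we have
\[
\Big|\E\Big[\frac{\Gamma(T)-\Gamma(s)}{T-s}\,\Big|\,\tau>T\Big]-c_\sigma\Big|\le\frac KT+Ke^{-\mu\lambda/\sigma^2}.
\]
\item[(iii)] There are coefficients $h_{2j}$ and $c_{2j}$, independent of $\sigma$, for which
\begin{equation}\label{eq:exp}
\pi_\sigma(\phi)=\phi(0)+\sum_{0<2j<r}h_{2j}\sigma^{2j}+O(\sigma^r),\qquad
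c_\sigma=c_0+\sum_{0<2j<r}c_{2j}\sigma^{2j}+O(\sigma^r).
\end{equation}
\end{itemize}
The constants $\mu,\gamma,K,K_\phi$ do not depend on $\sigma,\delta,\lambda,\tau,s,t$ or $T$.
\end{thm}

The coefficients in \eqref{eq:exp} are those of \cite[Prop.~2.6, Cor.~2.7]{BHH}. We thus see that the odd ones, including $c_3$, vanish. The stopping times and horizons used there are covered by the theorem, and their error $\sigma^{r-1/2}$ improves to $\sigma^r$ without additional smoothness.

Our final result concerns exact limits. We write $\mathcal B_\eta=\{v\in H^k:\langle v,\psi\rangle=0,\ |v|_k^2<\eta\}$ and use a subscript to indicate the initial condition or initial law of $V$. The norm $\|\phi\|_{\Lip}$ is the sum of the supremum and the Lipschitz constant of $\phi$.

\begin{thm}[see \S\ref{sec:qs}]\label{thm:qs}
Fix any $0<\eta\le\eta_0$. For every sufficiently small $\sigma>0$ there are a probability measure $\pi^{\qs}$ on $\mathcal B_\eta$ and numbers $\Lambda\ge0$, $D\ge0$ and $c^{\qs}$ so that the following holds.
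\begin{itemize}
\item[(i)] We have $\PP_{\pi^{\qs}}(V(t)\in\cdot\,,\ \tau_\eta>t)=e^{-\Lambda t}\pi^{\qs}$ for all $t\ge0$. There is no other quasi-stationary distribution on $\mathcal B_\eta$.
\item[(ii)] For all $v\in\mathcal B_\eta$, all $T\ge0$ and all scalar Lipschitz functions $\phi$ we have
\[
\big|\E_v[\phi(V(T))\mid\tau_\eta>T]-\pi^{\qs}(\phi)\big|\le K_v\|\phi\|_{\Lip}e^{-\gamma T}.
\]
\item[(iii)] For all $v\in\mathcal B_\eta$ we have $|\E_v[\Gamma(T)\mid\tau_\eta>T]-c^{\qs}T|\le K_v$, and the limit in \eqref{eq:goal} equals $c^{\qs}$. Conditional on $\tau_\eta>T$, the variable $(\Gamma(T)-c^{\qs}T)/\sqrt T$ converges in law to $N(0,D)$.
\item[(iv)] Under \textnormal{(H$\phi$)}, the quantities $\Lambda$, $c^{\qs}-c_\sigma$ and $\pi^{\qs}(\phi)-\pi_\sigma(\phi)$ are all $O(e^{-\mu\eta/\sigma^2})$. In particular, $\pi^{\qs}(\phi)$ and $c^{\qs}$ have the expansions \eqref{eq:exp}.
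\end{itemize}
\end{thm}

The proof uses the fact that the drift points into $\mathcal B_\eta$. We do not prove exact convergence for other neighbourhoods, such as balls for $\|\cdot\|_k$. For those, Theorem \ref{thm:ce} shows that all limit points obey \eqref{eq:exp} and agree up to exponentially small errors.

\section{Energy estimates}\label{sec:en}

In this section we modify \eqref{eq:frozen} away from zero to obtain a globally defined, contracting Markov process. From now on $K,c,\mu,\gamma$ denote positive constants that may change from line to line and do not depend on $\sigma$, $\delta$ or time. The notation $\dd A\le B\,\dd t+\dd M$ means that $A$ is an It\^o process with local martingale part $M$ and drift at most $B$.

Pick a smooth $\theta_0:\R\to[0,1]$ that equals one on $(-\infty,\frac14]$ and zero on $[1,\infty)$. For small $R>0$ we write
\[
\theta(v)=\theta_0(|v|_k^2/R^2),\qquad \hat F=\theta F_\sigma,\qquad\hat{\mathcal S}=\theta\mathcal S,\qquad
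\BB=\{v\in H^k:\langle v,\psi\rangle=0,\ |v|_k\le R\},
\]
and set $\eta_0=R^2/4$. We consider the equation
\begin{equation}\label{eq:cut}
\dd V=[LV+\hat F(V)]\,\dd t+\sigma\hat{\mathcal S}(V)\,\dd W ,
\end{equation}
with $\Gamma$ still given by \eqref{eq:frozen}. Its solution agrees with that of \eqref{eq:frozen} up to $\tau_{\max}$. \emph{In all proofs, $V$ denotes the solution to \eqref{eq:cut}.}

\begin{prop}\label{prop:cut}
Fix a sufficiently small $R>0$. For all small $\sigma$ and all $v\in\BB$, equation \eqref{eq:cut} has a unique global solution $V^v$ with $V^v(0)=v$ and paths in $C([0,\infty);H^k)\cap L^2_{\rm loc}([0,\infty);H^{k+1})$. These solutions form a strong Markov process in $\BB$ with the following properties.
\begin{itemize}
\item[(i)] For $m=k$, and also for $m=k+1$ if $v\in H^{k+1}$, we have
\begin{equation}\label{eq:energy}
\dd|V^v|_m^2\le\big[-\tfrac12\|V^v\|_{m+1}^2+K\sigma^2\big]\dd t+\dd M .
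\end{equation}
\item[(ii)] For $v,w\in\BB$, $t\ge0$ and $x>0$ we have
\begin{equation}\label{eq:contr}
\E|V^v(t)-V^w(t)|_k^2+x^2\,\PP\Big(\sup_{s\ge t}|V^v(s)-V^w(s)|_k\ge x\Big)\le4e^{-2\gamma t}|v-w|_k^2 .
\end{equation}
\item[(iii)] There is a unique invariant probability measure $\pi_\sigma$. For Lipschitz $\phi$ it satisfies
\begin{equation}\label{eq:mix}
\|\E\phi(V^v(t))-\pi_\sigma(\phi)\|\le K\|\phi\|_{\Lip}(|v|_k+\sigma)e^{-\gamma t}.
\end{equation}
\end{itemize}
\end{prop}

\subsection{Preliminaries}

We use the following facts from \cite[Lem.~4.5]{BH} and \cite[\S4.1]{BHH}.
\begin{itemize}
\item[(a)] Multiplication by $z$ satisfies $\|z\|_{HS^m}\le K\|z\|_m$ for $0\le m\le k_1$.
\item[(b)] If $m\ge k$ and $m+j\le k+r+1$, then $v\mapsto f(\Phi_0+v)$ and $v\mapsto g(\Phi_0+v)$ are $C^j$-smooth on $H^m$, with derivatives that are bounded on bounded sets.
\item[(c)] If $\|v\|_k\le1$, then $\|g(\Phi_0+v)\|_{k+1}\le K(1+\|v\|_{k+1})$.
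\end{itemize}
In addition, $\|Q[z^\top\psi]\|_l\le K\|q\|_l\|z\|_0\|\psi\|_0$, and $H^m$ is an algebra for $m\ge k$.

Write $F_\sigma=\mathcal R_I+\sigma^2\mathcal R_{II}$, noting that $\mathcal R_I(0)=0$ and $D\mathcal R_I(0)=0$. Inspecting \eqref{eq:coef}, we see that near zero
\begin{equation}\label{eq:smooth}
\mathcal R_I\in C^j(H^{m+1};H^m),\qquad\mathcal R_{II}\in C^{j-1}(H^{m+2};H^m),\qquad\mathcal S\in C^j(H^{m+1};HS^m)
\end{equation}
with bounded derivatives, for $k\le m\le k_1$ and $m+j\le k+r+1$. Likewise, $\chi,b,\nu,a_\sigma$ and $\mathcal K$ are $C^r$-smooth near zero in $H^k$, the last with values in $H^k$.

\begin{lem}\label{lem:norm}
We have $|\mathfrak b(v,w)|\le K\|v\|_0\|w\|_{-1}$. For $k\le m\le k_1$ we have $|(v,w)_m|\le K\|v\|_{m-1}\|w\|_{m+1}$, together with
\[
2(Lv,v)_m\le-\|v\|_{m+1}^2\qquad\text{if }\langle v,\psi\rangle=0 .
\]
\end{lem}
\begin{proof}
The first bound follows from the decay of $e^{tL}P^\perp$ and the parabolic estimate $\|e^{tL}\|_{H^{-1}\to L^2}\le Kt^{-1/2}$ for $t\le1$. It implies the second. For $v\perp\psi$ we have
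\[
2\mathfrak b(Lv,v)=\int_0^\infty\partial_t\|e^{tL}v\|_0^2\,\dd t=-\|v\|_0^2,
\]
so the third bound follows from the choice of $\kappa_*$.
\end{proof}

In particular, the It\^o formula \cite[Thm.~4.2.5]{LR} applies to $|\cdot|_m^2$ on the triple $(H^{m+1},H^m,H^{m-1})$.

\begin{lem}\label{lem:nl}
There is $C>0$, independent of $R$, so that for $\sigma\le R$ and $v,w\in\BB\cap H^{k+1}$ we have
\begin{align}
\|\hat F(v)-\hat F(w)\|_{k-1}&\le CR\|v-w\|_{k+1}+K\sigma^2\|w\|_{k+1}\|v-w\|_k,\label{eq:dF}\\
\|\hat{\mathcal S}(v)-\hat{\mathcal S}(w)\|_{HS^k}&\le K\|v-w\|_{k+1}+K\|w\|_{k+1}\|v-w\|_k.\label{eq:dS}
\end{align}
In addition, for $m\in\{k,k+1\}$ and $v\in H^{m+1}$ we have
\begin{equation}\label{eq:gr}
\|\hat F(v)\|_{m-1}\le CR\|v\|_{m+1}+K\sigma^2,\qquad\|\hat{\mathcal S}(v)\|_{HS^m}\le K(1+\|v\|_{m+1}).
\end{equation}
\end{lem}
\begin{proof}
We isolate the highest derivatives by writing
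\begin{equation}\label{eq:split}
F_\sigma(v)=\sigma^2\nu(v)\partial_x^2v+F^0(v),\qquad\mathcal S(v)=\partial_xv\,b(v)+\mathcal S^0(v).
\end{equation}
Since $\mathcal N_f$ is quadratic, $F^0:\BB\to H^{k-1}$ is bounded by $CR^2$ and has Lipschitz constant $CR$. As $\theta$ has Lipschitz constant $C/R$, the product $\theta F^0$ also has Lipschitz constant $CR$. The maps $\theta\nu$, $\theta b$ and $\theta\mathcal S^0:\BB\to HS^k$ are bounded by $C$ and have Lipschitz constant $K$. This gives \eqref{eq:dF} and \eqref{eq:dS}.

The bounds \eqref{eq:gr} follow from (a), (c) and the estimates
\[
\|\mathcal N_f(v)\|_k\le C\|v\|_k^2,\qquad|a_\sigma(v)|\le C(\|v\|_k^2+\sigma^2),\qquad\|\mathcal K(v)\|_{k+1}\le C(1+\|v\|_{k+1}),
\]
which hold on the support of $\theta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cut}}

We use the local existence theorem of Agresti and Veraar \cite[Thm.~3.3]{AV}. It applies to equations
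\[
\dd V+A_0(V)V\,\dd t=F(V)\,\dd t+[B_0(V)V+G(V)]\,\dd W
\]
on a Gelfand triple $(\mathcal V,H,\mathcal V^*)$. It suffices that $(A_0(v),B_0(v))$ is uniformly coercive on bounded subsets of $H$, and that $A_0$, $B_0$, $F$ and $G$ are Lipschitz on such subsets, with values in $\mathcal L(\mathcal V;\mathcal V^*)$, $\mathcal L(\mathcal V;HS(L^2_Q;H))$, $\mathcal V^*$ and $HS(L^2_Q;H)$. There is then a unique maximal solution, which can cease to exist only if $\sup\|V\|_H^2+\int\|V\|_{\mathcal V}^2$ becomes infinite. By \eqref{eq:split}, these conditions hold for small $\sigma$ with $H=H^k$ and with $H=H^{k+1}$.

Since $L^*\psi=0$, solutions remain orthogonal to $\psi$. The It\^o formula, Lemma \ref{lem:norm} and \eqref{eq:gr} give \eqref{eq:energy}, once $R$ and then $\sigma$ are small. The process
\[
|V|_m^2+\tfrac12\int_0^t\|V\|_{m+1}^2\,\dd s-K\sigma^2t
\]
is thus a local supermartingale that is bounded below on finite intervals, which excludes blow-up. While $|V|_k>R$ we have $\dd|V|_k^2=2(LV,V)_k\,\dd t\le0$, so $\BB$ is invariant.

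Turning to (ii), write $U=V^v-V^w$, $A=\|U\|_{k+1}^2$ and $B=\|V^w\|_{k+1}^2$. By \eqref{eq:dF}, \eqref{eq:dS} and \eqref{eq:gr} we have
\begin{align*}
\dd|U|_k^2&\le\big[-\tfrac12A+K\sigma^2B|U|_k^2\big]\dd t+\dd M_1,&\dd\langle M_1\rangle&\le K\sigma^2|U|_k^2\big(A+B|U|_k^2\big)\dd t,\\
\dd|V^w|_k^2&\le\big[-\tfrac12B+K\sigma^2\big]\dd t+\dd M_2,&\dd\langle M_2\rangle&\le K\sigma^2(1+B)\,\dd t .
\end{align*}
The drift of $\Pi=|U|_k^2(1+|V^w|_k^2)$ is therefore at most
\[
\big(-\tfrac12+K\sigma^2\big)\big(A+B|U|_k^2\big)\le-2\gamma\Pi .
\]
Hence $e^{2\gamma t}\Pi$ is a non-negative supermartingale, which gives \eqref{eq:contr}. Uniqueness and this continuous dependence yield the strong Markov property in the standard way.

Finally, \eqref{eq:contr} shows that for large $t$ the transition operator is a strict contraction for the Wasserstein distance on the complete space $\BB$. This provides $\pi_\sigma$. By \eqref{eq:energy} we have $\int|w|_k^2\,\dd\pi_\sigma(w)\le K\sigma^2$, and \eqref{eq:mix} follows from \eqref{eq:contr}.\qed

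\section{Residual}\label{sec:res}

Our aim here is to establish Theorem \ref{thm:res} and Proposition \ref{prop:sharp}. We take $\delta_0$ so small that $|\delta_0V_*|_k^2<\eta_0$. The main step is the following result, which involves no stopping.

\begin{prop}\label{prop:lyap}
There are constants $K_0\ge1$ and $\mu_0>0$ and an It\^o process $\mathcal U$ with $\mathcal U(0)=1$ so that
\begin{equation}\label{eq:lyap}
\dd\mathcal U\le(K_0-\mathcal U)\,\dd t+\dd M,\qquad
\mathcal U(t)\ge\exp\Big(\frac{\mu_0}{\sigma^2}\big[\rho(t)-K_0(\sigma^2+\delta^2e^{-\gamma t})\big]\Big).
\end{equation}
\end{prop}

\subsection{Proof of Proposition \ref{prop:lyap}}

We write $\rho_j=\sigma^2+\sum_{i\le j}\|Y_i\|_{k_i}^{2/i}$ for $0\le j<r$. Each term in $N_j$ and $B_j$ has total order $j$, and each term in $B_j$ contains a factor $\sigma$. Hence \eqref{eq:smooth} gives
\begin{equation}\label{eq:NB}
\|N_j\|_{k_j}^2\le K\rho_{j-1}^j,\qquad\|B_j\|_{HS^{k_j}}^2\le K\sigma^2\rho_{j-1}^{j-1}.
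\end{equation}
The residual satisfies $Z(0)=0$ and $\dd Z=[LZ+N^\sharp]\,\dd t+B^\sharp\,\dd W$, where
\[
N^\sharp=\hat F(V)-\sum_{j<r}N_j,\qquad B^\sharp=\sigma\hat{\mathcal S}(V)-\sum_{j<r}B_j .
\]

\begin{lem}\label{lem:rem}
At almost all times we have
\[
\|N^\sharp\|_{k-1}\le CR\|Z\|_{k+1}+K\rho_{r-1}^{r/2},\qquad
\|B^\sharp\|_{HS^k}\le K\sigma\big(\|Z\|_{k+1}+\rho_{r-1}^{(r-1)/2}\big).
\]
\end{lem}
\begin{proof}
Fix a small $\lambda_0>0$. If $\rho_{r-1}\le\lambda_0$, then $Y$ is small in $H^{k+2}$ and $\theta(Y)=1$. Taylor's theorem and \eqref{eq:smooth} give
\[
\Big\|\hat F(Y)-\sum_{j<r}N_j\Big\|_k\le K\rho_{r-1}^{r/2},\qquad
\Big\|\sigma\hat{\mathcal S}(Y)-\sum_{j<r}B_j\Big\|_{HS^k}\le K\sigma\rho_{r-1}^{(r-1)/2}.
\]
We conclude by applying \eqref{eq:dF} and \eqref{eq:dS} with $(v,w)=(V,Y)$.

If $\rho_{r-1}>\lambda_0$, then lower powers of $\rho_{r-1}$ are bounded by multiples of higher ones. The claim then follows from \eqref{eq:gr}, \eqref{eq:NB} and $\|V\|_{k+1}\le\|Z\|_{k+1}+K\rho_{r-1}^{(r-1)/2}$.
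\end{proof}

We now introduce
\[
E_j=|Y_j|_{k_j}^2\quad(j<r),\qquad E_r=|Z|_k^2+\frac14\int_0^te^{-2\beta(t-s)}\|Z(s)\|_{k+1}^2\,\dd s,\qquad e_j=(\sigma^{2j}+E_j)^{1/j}.
\]
We write $J_r=\|Z\|_{k+1}^2$ and $J_j=0$ for $j<r$. The It\^o formula, Lemmas \ref{lem:norm} and \ref{lem:rem} and the bounds \eqref{eq:NB} give, for $1\le j\le r$,
\[
\dd E_j\le\big[-cE_j-cJ_j+K\rho_{j-1}^j\big]\dd t+\dd M_j,\qquad
\dd\langle M_j\rangle\le K\sigma^2\big(E_j\rho_{j-1}^{j-1}+|Z|_k^2J_j\big)\dd t .
\]
For $j<r$, the drift of $e_j^r$ is consequently at most $-ce_j^r+Ke_j^{r-j}\rho_{j-1}^j$. Using Young's inequality, we see for all $j\le r$ that the drift of $e_j^r$ is at most
\[
-ce_j^r-cJ_j+K\big(\sigma^{2r}+e_1^r+\dots+e_{j-1}^r\big).
\]
This system is triangular. Choosing $1=\epsilon_1\gg\epsilon_2\gg\dots\gg\epsilon_r>0$ and writing $\mathcal E=(\sum_j\epsilon_je_j^r)^{1/r}$, we obtain
\[
\dd\mathcal E^r\le\big[-c\mathcal E^r-cJ_r+K\sigma^{2r}\big]\dd t+\dd M,\qquad
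\dd\langle M\rangle\le K\sigma^2\big(\mathcal E^{2r-1}+|Z|_k^2J_r\big)\dd t .
\]
Note that $\mathcal E\ge\sigma^2$ and that $\mathcal E$ is comparable to $\sigma^2+\rho$.

We claim that $|Z|_k^2\le K\mathcal E^{r-1}$. For $\mathcal E\le1$ this follows from $|Z|_k^2\le K\mathcal E^r$. For $\mathcal E>1$ it follows from $|Z|_k\le R+|Y|_k$. Writing $\mathcal J=\mathcal E+\mathcal E^{1-r}J_r$ and using the concavity of $x\mapsto x^{1/r}$, we arrive at
\[
\dd\mathcal E\le[-c\mathcal J+K\sigma^2]\,\dd t+\dd M,\qquad\dd\langle M\rangle\le K\sigma^2\mathcal J\,\dd t .
\]
Finally, we set
\[
\mathcal U(t)=\exp\big(\mu_1[\mathcal E(t)-\mathcal E(0)e^{-\gamma t}]/\sigma^2\big),
\]
with $K\mu_1\le c/2$ and $\gamma\le c/2$. The drift of $\mathcal U$ is at most
\[
\frac{\mu_1}{\sigma^2}\,\mathcal U\Big[-\frac c2\mathcal J+K\sigma^2+\gamma\mathcal E(0)e^{-\gamma t}\Big]\le\mathcal U\,[K\mu_1-\gamma\ln\mathcal U]\le K_0-\mathcal U .
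\]
The lower bound in \eqref{eq:lyap} holds because $\mathcal E\ge c\rho$ and $\mathcal E(0)\le K(\sigma^2+\delta^2)$.\qed

\subsection{Proof of Theorem \ref{thm:res}}

Item (i) follows from the maximal inequality for the non-negative supermartingale $\mathcal U(t)+K_0(T-t)$ on $[0,T]$.

For (ii) we write $\epsilon=\exp(-\mu_0\lambda/(2\sigma^2))$. The lower bound on $\lambda$ ensures that $K_0\epsilon\le\frac14$ and that $\epsilon\,\mathcal U(\tau)\ge1$ on $\{\tau<\infty\}$. In particular, $\tau>0$. We define
\[
z(t)=\PP(\tau>t),\qquad w(t)=\E[\mathcal U(t);\tau>t],\qquad y(t)=z(t)-\epsilon w(t).
\]
The drift of $e^{K_0\epsilon t}(1-\epsilon\,\mathcal U)$ is at least $e^{K_0\epsilon t}\epsilon(1-K_0\epsilon)\,\mathcal U\ge0$. This process is bounded above on finite intervals, so it is a submartingale. It is non-positive at $\tau$. Optional stopping on the event $\{\tau>s\}$ therefore gives
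\begin{equation}\label{eq:y}
y(t)\ge e^{-K_0\epsilon(t-s)}y(s)\quad(s\le t),\qquad y(0)=1-\epsilon .
\end{equation}
Stopping $e^t\mathcal U$ at $\tau$ and discarding a non-negative term, we also find
\begin{equation}\label{eq:w}
w(t)\le e^{-t}+K_0\int_0^te^{-(t-s)}z(s)\,\dd s .
\end{equation}
These two bounds show that $m_*=\sup_{s\le t}w(s)/y(s)$ is finite. Inserting $z\le(1+\epsilon m_*)y$ and \eqref{eq:y} into \eqref{eq:w} yields
\[
m_*\le2+2K_0(1+\epsilon m_*),
\]
and hence $m_*\le4+4K_0$ for every $t$.

It follows that $\E[\mathcal U(t)\mid\tau>t]\le4+4K_0$, which gives \eqref{eq:condtail} by Markov's inequality. It also follows that $z(t)/z(s)\ge y(t)/[(1+K\epsilon)y(s)]$, which gives \eqref{eq:surv} by \eqref{eq:y}.

For (iii), note that $\|V\|_k\le r\sqrt\eta$ up to $t_{\rm st}$. Hence $t_{\rm st}\le\tau_{\max}$ if $\kappa$ is small. Put $\lambda=(\eta/r)^{1/r}\alpha^{2-2/r}$, so that
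\[
\lambda\ge(r\kappa)^{-1/r}\alpha^2\ge\alpha^2 .
\]
If $\rho<\lambda$, then each of the $r$ terms in the definition of $t_{\rm st}$ is less than $\lambda^r=\eta\alpha^{2(r-1)}/r$. Thus $t_{\rm st}$ has margin $\lambda$. For small $\kappa$, item (i) gives $\PP(t_{\rm st}<T)\le KTe^{-\mu\lambda/(2\sigma^2)}$. The prefactor can be absorbed, since $1\le\ln T\le(r\kappa)^{1/r}\lambda/\sigma^2$.\qed

\subsection{Proof of Proposition \ref{prop:sharp}}

We take $d=n_0=1$, $n=3$ and a Gaussian kernel $q$, together with
\[
f(u)=\big(f_1(u_1),\,-u_2,\,-u_3+p(u_2)\big),\qquad g(u)=\big(0,g_0(u_1),0\big)^\top .
\]
Here $f_1$ is the Nagumo cubic, cut off outside $[-1,2]$. The function $p\in C_c^\infty(\R)$ satisfies $p(s)=s^r$ for $|s|\le1$, and $g_0\in C_c^\infty((0,1))$ is non-negative and non-zero. The Nagumo front $\Phi$ is spectrally stable \cite[\S5.4]{He}, so $\Phi_0=(\Phi,0,0)$ satisfies (HTw).

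Only the first component of $\psi$ is non-zero. Hence $b$, $\nu$ and $\mathcal K$ vanish, and $a_\sigma(v)=0$ when $v_1=0$. Writing $S(t)=\exp[t(\partial_x^2+c_0\partial_x-1)]$, we obtain
\[
Y=Y_1=(0,\sigma G,0),\qquad G(t)=\int_0^tS(t-s)g_0(\Phi)\,\dd W_s .
\]
If $|\sigma G|\le1$ pointwise on $[0,1]$, then
\[
Z(1)=\big(0,0,\mathcal I(\sigma G)\big),\qquad\mathcal I(G)=\int_0^1S(1-s)G(s)^r\,\dd s .
\]
The map $\mathcal I:C([0,1];H^k)\to H^k$ is continuous and homogeneous of degree $r$. The function
\[
\bar G(t)=\int_0^tS(s)\big[g_0(\Phi)\,Qg_0(\Phi)\big]\dd s
\]
is a Cameron--Martin direction for $G$, and $\mathcal I(\bar G)\ne0$ by positivity. There are hence $\epsilon,c>0$ so that, for small $\lambda$, the event
\[
\sup_{t\le1}\|\sigma G(t)-\sqrt\lambda\,\bar G(t)\|_k\le\epsilon\sqrt\lambda
\]
implies $\|Z(1)\|_k^2\ge c\lambda^r$. By the Cameron--Martin formula and symmetry, its probability is at least
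\[
e^{-K\lambda/\sigma^2}\,\PP\Big(\sup_{t\le1}\|G(t)\|_k\le\epsilon\sqrt\lambda/\sigma\Big).
\]
We choose $\lambda$ so that $c\lambda^r=2\eta\alpha^{2(r-1)}$, which forces $t_{\rm st}\le1$ on this event. For small $\kappa$, the number $\lambda$ is small while $\lambda/\sigma^2$ is large. The last probability then exceeds $\frac12$, and the result follows.\qed

\section{Conditional expectations}\label{sec:ce}

Here we prove Theorem \ref{thm:ce}, with $\pi_\sigma$ as in Proposition \ref{prop:cut} and $c_\sigma=c_0+\pi_\sigma(a_\sigma)$. We write $\epsilon$ for the factor $e^{-\mu\lambda/\sigma^2}$ in \eqref{eq:surv}.

\begin{proof}[Proof of (i)]
Suppose that $T-t\le\epsilon^{-1/2}$ and put $s=\max\{0,t-\lambda/\sigma^2\}$. By \eqref{eq:surv} we have
\[
\PP(\tau\le T\mid\tau>s)\le K\epsilon\big(1+\lambda/\sigma^2+\epsilon^{-1/2}\big)\le K\sqrt\epsilon .
\]
Since $\phi$ is bounded on $\BB$, we may condition on $\tau>s$ instead of $\tau>T$ at the cost of an error $K_\phi\sqrt\epsilon$. We now apply the Markov property at time $s$ together with \eqref{eq:mix}. This bounds the distance between $\E[\phi(V(t))\mid\tau>s]$ and $\pi_\sigma(\phi)$ by $K_\phi e^{-\gamma\lambda/\sigma^2}$ if $s>0$, and by $K_\phi(\sigma+\delta)e^{-\gamma t}$ if $s=0$.
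\end{proof}

\begin{proof}[Proof of (ii)]
By \eqref{eq:mix}, the function
\[
U(v)=\int_0^\infty\big[\E a_\sigma(V^v(t))-\pi_\sigma(a_\sigma)\big]\dd t
\]
is bounded on $\BB$. The process
\[
M(t)=U(V(t))+\int_0^t\big[a_\sigma(V)-\pi_\sigma(a_\sigma)\big]\dd t'
\]
is a martingale with bounded increments over intervals of length at most one. We have
\[
\Gamma(T)-\Gamma(s)-c_\sigma(T-s)=\Xi+O(1),\qquad\Xi=M(T)-M(s)+\sigma\int_s^Tb(V)\,\dd W .
\]
Since $b$ is bounded, the Azuma--Hoeffding and Cauchy--Schwarz inequalities give $\E e^{\xi\Xi}\le e^{K\xi^2T}$ for real $\xi$. Jensen's inequality and \eqref{eq:surv} now yield
\[
\xi\,\E[\Xi\mid\tau>T]\le\ln\E e^{\xi\Xi}-\ln\PP(\tau>T)\le K(\xi^2+\epsilon)T .
\]
The choices $\xi=\pm\sqrt\epsilon$ complete the proof.
\end{proof}

\begin{proof}[Proof of (iii)]
We take $\delta=0$. By \eqref{eq:lyap} we have $\sup_t\E\,\mathcal U(t)\le1+K_0$, and hence $\sup_t\E\rho(t)^p\le K_p\sigma^{2p}$ for all $p\ge1$. We expand $\phi(V)$ around zero and substitute $V=Y+Z$. Since $Y_j$ is homogeneous of degree $j$ in $\sigma$, this gives
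\begin{equation}\label{eq:H}
\sup_{t\ge0}\Big\|\E\phi(V(t))-\phi(0)-\sum_{j=1}^{r-1}\sigma^jH_j(t)\Big\|\le K_\phi\sigma^r ,
\end{equation}
where the bounded functions
\[
H_j(t)=\sigma^{-j}\sum_{p=1}^j\frac1{p!}\sum_{i_1+\dots+i_p=j}\E\,D^p\phi(0)[Y_{i_1}(t),\dots,Y_{i_p}(t)]
\]
do not depend on $\sigma$.

For each $\sigma$ we have $\E\phi(V(t))\to\pi_\sigma(\phi)$ as $t\to\infty$. Dividing \eqref{eq:H} by $\sigma^j$ and letting $\sigma\to0$, we see inductively that $H_j(t)$ is Cauchy as $t\to\infty$. Its limit is $h_j$. Replacing $W$ by $-W$ in \eqref{eq:Y} changes $Y_j$ into $(-1)^jY_j$, again by induction. Hence $H_j=0$ for odd $j$, which proves the first expansion in \eqref{eq:exp}.

Finally, $a_\sigma=a_0+\sigma^2\tilde a$, where $a_0$ and $\tilde a$ satisfy (H$\phi$) and $a_0(0)=0$. This gives the second expansion.
\end{proof}

\section{Boundary behaviour}\label{sec:bd}

In this section we show that the running maximum of $|V|_k^2$ is unlikely to lie close to a given level. From now on we fix $0<\eta\le\eta_0$, allow all constants to depend on $\eta$, and take $\sigma$ small in terms of $\eta$. We write
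\[
V=V^0,\qquad X=|V|_k^2,\qquad X^*(t)=\sup_{s\le t}X(s),\qquad\Theta=1+\|V\|_{k+1}^2 .
\]
Theorem \ref{thm:res}(i) implies that
\begin{equation}\label{eq:rare}
\PP(X^*(t)\ge\eta/4)\le Kte^{-c/\sigma^2}\qquad(t\ge1).
\end{equation}

\begin{prop}\label{prop:graze}
For all $t\ge1$ and $x>0$ we have $\PP(|X^*(t)-\eta|\le x)\le Ktx^{1/16}$.
\end{prop}

Let $\mathfrak m(v)=2(v,\hat{\mathcal S}(v)\,\cdot\,)_k\in(L^2_Q)^*$ and abbreviate $\mathfrak m(s)=\mathfrak m(V(s))$. Then
\begin{equation}\label{eq:X}
\dd X=A\,\dd t+\sigma\mathfrak m\,\dd W,\qquad-K\Theta\le A\le-\tfrac12\|V\|_{k+1}^2+K\sigma^2 .
\end{equation}
We first establish that $\mathfrak m$ is an It\^o process whose coefficients are controlled by $\Theta$.

\begin{lem}\label{lem:m}
The process $\mathfrak m$ is bounded and satisfies $\dd\mathfrak m=A_1\,\dd t+\sigma A_2\,\dd W$, with $\|A_1\|+\|A_2\|_{HS}^2\le K\Theta$.
\end{lem}
\begin{proof}
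Since $\langle v,\partial_xv\rangle_{H^k}=0$, the splitting \eqref{eq:split} gives
\[
\mathfrak m(v)=2\theta(v)\big[(v,\mathcal S^0(v)\,\cdot\,)_k+\kappa_*\mathfrak b(v,\partial_xv)\,b(v)\big].
\]
This is a $C^3$-smooth function on $H^k$, which is bounded together with its derivatives. We claim that
\begin{equation}\label{eq:Dm}
\|D\mathfrak m(v)w\|\le K(1+\|v\|_{k+1})\|w\|_{k-1}.
\end{equation}
For the terms containing $D\theta(v)w$ or $(w,\mathcal S^0(v)\,\cdot\,)_k$, this follows from Lemma \ref{lem:norm}, (a) and (c). Next, we have $\|Db(v)w\|\le K\|w\|_0$. Multiplication by $Dg(\Phi_0+v)$ is bounded on $L^2$ and on $H^k$, and hence on $H^{k-1}$. Therefore $\|D\mathcal S^0(v)w\|_{HS^{k-1}}\le K\|w\|_{k-1}$, which handles the term $(v,D\mathcal S^0(v)[w]\,\cdot\,)_k$. Lastly,
\[
|\mathfrak b(w,\partial_xv)|+|\mathfrak b(v,\partial_xw)|\le K\|v\|_0\|w\|_0 .
\]
This proves \eqref{eq:Dm}.

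By \eqref{eq:energy} with $m=k+1$, the drift of $V$ lies in $L^2_{\rm loc}([0,\infty);H^k)$. We may hence apply the usual It\^o formula in $H^k$ to $\mathfrak m(V)$. The stated bounds follow from \eqref{eq:gr} and \eqref{eq:Dm}.
\end{proof}

Because the drift in \eqref{eq:X} is negative, $X$ can only reach a new level with the help of the noise. The next result quantifies this. Its proof mimics the argument that a Bessel process of high dimension avoids zero.

\begin{lem}\label{lem:bessel}
Pick $0<y\le\eta/4$ and let $\varsigma$ be the first time at which $X=\eta-y$. Then for all $t\ge1$ we have
\[
\E\big[\|\mathfrak m(\varsigma)\|^{-2};\ \varsigma\le t\big]\le Kt,
\]
where $K$ does not depend on $y$.
\end{lem}
\begin{proof}
On $[0,\varsigma]$ we consider $G=\eta-y-X+\|\mathfrak m\|^2\ge\|\mathfrak m\|^2$. By \eqref{eq:X} and Lemma \ref{lem:m}, its drift is at least
\[
\tfrac12\|V\|_{k+1}^2-K(\sigma^2+\sqrt G)\Theta,
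\]
and its quadratic variation grows at a rate at most $K\sigma^2G\Theta$. For $\iota>0$, the drift of $(G+\iota)^{-1}$ is thus at most
\[
(G+\iota)^{-2}\big[-\tfrac12\|V\|_{k+1}^2+K(\sigma^2+\sqrt G)\Theta\big].
\]
If $G\le\eta/4$, then $X\ge\eta/2$ and hence $\|V\|_{k+1}^2\ge c\Theta$. For small $\sigma$, the bracket is therefore negative whenever $G$ lies below a fixed positive constant. In all cases the drift is at most $K\Theta$.

Now $G(0)\ge\eta/2$, while $\E\int_0^t\Theta\,\dd s\le Kt$ by \eqref{eq:energy}. Letting $\iota\to0$ gives $\E\,G(\varsigma\wedge t)^{-1}\le Kt$. This proves the claim, as $G(\varsigma)=\|\mathfrak m(\varsigma)\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graze}]
We may assume that $x$ is small. Write $x=h^{2/3}$ and $y=h^{7/12}$, so that $4x\le y\le\eta/4$. Let $\varsigma$ be as in Lemma \ref{lem:bessel} and put $\varsigma'=\varsigma\wedge t$. The event $\mathcal A=\{|X^*(t)-\eta|\le x\}$ implies $\varsigma\le t$.

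Optional stopping in \eqref{eq:energy} with $m=k+1$ gives $\E\,\Theta(\varsigma'+s)\le Kt$ for $0\le s\le1$. By Lemma \ref{lem:m} and the boundedness of $\mathfrak m$, we thus have
\[
\E\|\mathfrak m(\varsigma'+s)-\mathfrak m(\varsigma')\|^2\le K\,\E\|\mathfrak m(\varsigma'+s)-\mathfrak m(\varsigma')\|\le Kt\sqrt h\qquad(s\le h).
\]
We compare $X$ with the process $B(s)=\sigma\int_{\varsigma'}^{\varsigma'+s}\mathfrak m(\varsigma')\,\dd W$. By \eqref{eq:X} and Doob's inequality,
\[
\E\sup_{s\le h}\big|X(\varsigma'+s)-X(\varsigma')-B(s)\big|\le Kth+K(th^{3/2})^{1/2}\le Kth^{3/4}.
\]
This supremum is therefore at most $x$ outside an event $\mathcal A_0$ of probability at most $Kth^{1/12}$.

Put $h'=\min\{h,t-\varsigma'\}$ and $B^*=\sup_{s\le h'}B(s)$. Given the past at time $\varsigma'$, the variable $B^*$ is the modulus of a centred Gaussian with standard deviation $\sigma\|\mathfrak m(\varsigma')\|\sqrt{h'}$. There are two cases on $\mathcal A\setminus\mathcal A_0$.
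\begin{itemize}
\item If $h'<h$, then $X^*(t)$ is the maximum of $X$ over $[\varsigma,\varsigma+h']$, so $|B^*-y|\le2x$. On $[y/2,\infty)$, every centred Gaussian density is bounded by $K/y$. This case hence has probability at most $Kx/y=Kh^{1/12}$.
\item If $h'=h$, then $B^*\le y+2x\le2y$. The conditional probability of this is at most $2y/(\sigma\|\mathfrak m(\varsigma)\|\sqrt h)$. By Lemma \ref{lem:bessel}, this case has probability at most $Kt\sigma^{-1}h^{1/12}$.
\end{itemize}
Altogether, $\PP(\mathcal A)\le Kt\sigma^{-1}x^{1/8}$. Taking the geometric mean with \eqref{eq:rare} removes the factor $\sigma^{-1}$.
\end{proof}

\section{Quasi-stationarity}\label{sec:qs}

We now establish Theorem \ref{thm:qs}, writing $\tau=\tau_\eta$. All its statements will follow from the next result. Lipschitz functions on $\mathcal B_\eta$ are tacitly extended to $\BB$.

\begin{prop}\label{prop:ren}
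There is $\xi_0>0$ so that the following holds for all small $\sigma$. For complex $|\xi|<\xi_0$ there are a number $\omega(\xi)$, a function $\Psi_\xi$ and a linear functional $\varpi_\xi$, all holomorphic in $\xi$ and uniformly bounded, so that
\begin{equation}\label{eq:ren}
\E_v\big[e^{\xi\Gamma(T)}\phi(V(T));\tau>T\big]=e^{T\omega(\xi)}\big[\Psi_\xi(v)\varpi_\xi(\phi)+O(\|\phi\|_{\Lip}e^{-\gamma T})\big]
\end{equation}
uniformly in $v\in\BB$, $T\ge0$ and $\xi$. In addition, $\omega$ is real for real $\xi$, $\varpi_0(1)\ge\frac12$, and $\Psi_0(v)\ge\frac12(1-|v|_k^2/\eta)$ on $\mathcal B_\eta$.
\end{prop}

\subsection{Renewal equation}

We pick $\ell\ge1$ and split time into the blocks $I_i=[(i-1)\ell,i\ell]$. All solutions $(V^v,\Gamma^v)$ are driven by the same noise. We write
\[
A_i^v=\mathbf 1\Big\{\sup_{I_i}|V^v|_k^2<\eta\Big\},\qquad g_i^v=\Gamma^v(i\ell)-\Gamma^v((i-1)\ell),\qquad w_i^v=A_i^ve^{\xi g_i^v}.
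\]
On the bounded Borel functions on $\BB$, with the supremum norm, we introduce the operators
\[
\mathsf Tz(v)=\E\big[w_1^v\,z(V^v(\ell))\big],\qquad
\mathsf K_jz(v)=\E\big[w_1^0\cdots w_{j-1}^0(w_j^v-w_j^0)\,z(V^v(j\ell))\big].
\]
For $T=N\ell$, the left-hand side of \eqref{eq:ren} equals $z_N(v)$, where $z_N=\mathsf T^N\phi$. The identity
\[
\prod_{i\le N}w_i^v=\prod_{i\le N}w_i^0+\sum_{j=1}^N\Big(\prod_{i<j}w_i^0\Big)(w_j^v-w_j^0)\prod_{j<i\le N}w_i^v
\]
and the Markov property lead to the renewal equation
\begin{equation}\label{eq:renewal}
z_N=z_N(0)\,1+\sum_{j=1}^N\mathsf K_jz_{N-j}+s_N,
\end{equation}
where
\[
s_N(v)=\E\Big[w_1^0\cdots w_N^0\big(\phi(V^v(N\ell))-\phi(V^0(N\ell))\big)\Big].
\]
The benefit of this form is that boundary estimates are only needed for the solution that starts at zero.

\begin{lem}\label{lem:small}
Pick a small $\epsilon>0$. There are $\ell_0\ge1$ and $\xi_0>0$ so that for all small $\sigma$, all $\ell_0\le\ell\le2\ell_0$ and all $|\xi|\le\xi_0$ we have
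\[
\sum_{j\ge2}3^j\|\mathsf K_j\|\le\epsilon,\qquad\sum_{N\ge0}3^N\|s_N\|\le K\|\phi\|_{\Lip},\qquad\|\mathsf T\|,\ \|\mathsf K_1\|\le1+\epsilon,
\]
together with
\[
\|\mathsf K_1^2\|,\ \ \|\mathsf T\mathsf K_1\|,\ \ |\mathsf T1(0)-1|\ \le3\epsilon .
\]
In addition, there is $0<\eta'<\eta$ so that $p(v):=\PP(A_1^v=0)\le\epsilon$ whenever $|v|_k^2\le\eta'$.
\end{lem}
\begin{proof}
Take $j\ge2$ and write $t=(j-1)\ell$. On the event
\[
\mathcal A_j=\{A_1^0\cdots A_{j-1}^0=1,\ A_j^v\ne A_j^0\}
\]
we have $|X^*(j\ell)-\eta|\le\sup_{I_j}\big||V^v|_k^2-|V^0|_k^2\big|$. Applying \eqref{eq:contr} and Proposition \ref{prop:graze} with $x=e^{-\gamma t/2}$ gives
\[
\PP(\mathcal A_j)\le Ke^{-\gamma t}+Kte^{-\gamma t/32}\le Ke^{-ct}.
\]
Since $a_\sigma$ and $b$ are Lipschitz, \eqref{eq:contr} also gives $\E|g_j^v-g_j^0|^2\le Ke^{-ct}$. Since they are bounded, we have
\[
\E e^{|\xi|\,|\Gamma^v(t_2)-\Gamma^v(t_1)|}\le2e^{K|\xi|(t_2-t_1)}
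\]
for bounded $\xi$ and $t_1\le t_2$. For all small $|\xi|$, H\"older's inequality and \eqref{eq:contr} therefore yield
\[
\|\mathsf K_j\|\le Ke^{-c(j-1)\ell}\quad(j\ge2),\qquad\|s_N\|\le K\|\phi\|_{\Lip}e^{-cN\ell},
\]
with constants that do not depend on $\ell$ or $\sigma$. This gives the two series bounds for large $\ell_0$.

By \eqref{eq:rare} and \eqref{eq:contr} we have, for all $v\in\BB$,
\[
p(v)\le K\ell e^{-c/\sigma^2}+K|v|_k^2,\qquad\E\,p(V^v(\ell))=\PP(A_2^v=0)\le K\ell e^{-c/\sigma^2}+Ke^{-2\gamma\ell}.
\]
Choose $\ell_0$ large, and then $\eta'$ and $\sigma$ small. The second expression is then at most $\epsilon$, and so is the first when $|v|_k^2\le\eta'$.

For $\xi=0$ we have $\|\mathsf T\|,\|\mathsf K_1\|\le1$ and
\begin{equation}\label{eq:K1}
|\mathsf K_1z(v)|\le\big(p(v)+p(0)\big)\|z\| .
\end{equation}
This gives $\|\mathsf K_1^2\|,\|\mathsf T\mathsf K_1\|\le2\epsilon$ and $|\mathsf T1(0)-1|\le\epsilon$. Finally, $\mathsf T$ and $\mathsf K_1$ are norm-continuous at $\xi=0$, uniformly in $\sigma$ and $\ell\le2\ell_0$.
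\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ren}]
We fix a small absolute constant $\epsilon$ in Lemma \ref{lem:small} and use hats to denote generating functions, such as $\hat{\mathsf K}(\zeta)=\sum_j\zeta^j\mathsf K_j$. For $|\zeta|\le2$ we have $\|\hat{\mathsf K}\|\le3$, while $\hat{\mathsf K}^2$ and $\mathsf T\hat{\mathsf K}$ are $O(\epsilon)$. Hence
\[
\mathsf R=(I-\hat{\mathsf K})^{-1}=(I+\hat{\mathsf K})(I-\hat{\mathsf K}^2)^{-1}
\]
is holomorphic in $(\zeta,\xi)$, with $\|\mathsf R\|\le8$.

For small $|\zeta|$, the identities \eqref{eq:renewal} and $\hat z=\phi+\zeta\mathsf T\hat z$ can be solved to give
\[
\hat z=\frac{\phi(0)+\zeta(\mathsf T\mathsf R\hat s)(0)}{\mathsf d(\zeta)}\,\mathsf R1+\mathsf R\hat s,\qquad\mathsf d(\zeta)=1-\zeta(\mathsf T\mathsf R1)(0).
\]
Since $\mathsf T\mathsf R=\mathsf T+\mathsf T\hat{\mathsf K}\mathsf R$, we have $\mathsf d(\zeta)=1-\zeta+O(\epsilon)$ for $|\zeta|\le2$. By Rouch\'e's theorem and Cauchy's estimate, $\mathsf d$ has a single zero $\zeta_\xi=1+O(\epsilon)$ in this disc, and $\mathsf d'(\zeta_\xi)=-1+O(\epsilon)$. This zero is holomorphic in $\xi$ and real for real $\xi$. The residue theorem on the circle $|\zeta|=2$ now yields
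\begin{equation}\label{eq:disc}
z_N=\zeta_\xi^{-N}\Psi_\xi\,\varpi_\xi(\phi)+O(2^{-N}\|\phi\|_{\Lip}),
\end{equation}
where
\[
\Psi_\xi=\mathsf R(\zeta_\xi)1,\qquad
\varpi_\xi(\phi)=-\frac{\phi(0)+\zeta_\xi(\mathsf T\mathsf R\hat s)(0)\big|_{\zeta=\zeta_\xi}}{\zeta_\xi\,\mathsf d'(\zeta_\xi)} .
\]
We have $\Psi_\xi(0)=1$, because $\mathsf K_jz(0)=0$. We also have $\varpi_\xi(1)=1+O(\epsilon)$, because $\hat s=0$ for $\phi=1$. We set $\omega(\xi)=-\ell^{-1}\ln\zeta_\xi$.

Next, we show that these objects do not depend on $\ell$. Suppose that a right-continuous function $H$ satisfies $H(N\ell)\to H_\ell$ as $N\to\infty$, uniformly for $\ell\in[\ell_0,2\ell_0)$. Then $\ell\mapsto H_\ell$ is right-continuous and takes equal values at rationally related points, so it is constant. We first apply this to
\[
H(T)=T^{-1}\ln\E_0[e^{\xi\Gamma(T)};\tau>T]
\]
for real $\xi$. By analyticity, it follows that $\omega$ is independent of $\ell$. We then apply it to the left-hand side of \eqref{eq:ren}, multiplied by $e^{-T\omega(\xi)}$. This shows that $\Psi_\xi$ and $\varpi_\xi$ are independent of $\ell$ as well. Every $T\ge\ell_0$ can be written as $N\ell$ with $N=\lfloor T/\ell_0\rfloor$ and $\ell\in[\ell_0,2\ell_0)$. Hence \eqref{eq:disc} implies \eqref{eq:ren}, which is trivial for $T<\ell_0$.

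It remains to bound $\Psi_0$ from below. The identity $\Psi_0=1+\hat{\mathsf K}(\zeta_0)\Psi_0$ and \eqref{eq:K1} give $\Psi_0(v)=1+O(\epsilon)\ge\frac12$ for $|v|_k^2\le\eta'$. While $|V|_k^2>\eta'$, the drift in \eqref{eq:energy} is at most $-c$ for small $\sigma$. By optional stopping, a solution that starts at $v\in\mathcal B_\eta$ hence reaches $\{|w|_k^2\le\eta'\}$ before $\tau$ with probability at least $1-|v|_k^2/\eta$. The strong Markov property gives
\[
\PP_v(\tau>T)\ge\big(1-|v|_k^2/\eta\big)\inf_{|w|_k^2\le\eta'}\PP_w(\tau>T).
\]
Letting $T\to\infty$ in \eqref{eq:ren} yields the stated bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:qs}}

We define $\Lambda=-\omega(0)$, $c^{\qs}=\omega'(0)$ and $D=\omega''(0)$. By \eqref{eq:surv} and \eqref{eq:ren} we have $0\le\Lambda\le Ke^{-\mu\eta/\sigma^2}$.

\paragraph{Convergence of the shape}
Let $\pi_T$ be the law of $V^0(T)$ given $\tau>T$. By \eqref{eq:ren}, this family is Cauchy for the Wasserstein distance on $\BB$. It therefore converges, at the rate $Ke^{-\gamma T}$, to a probability measure $\pi^{\qs}$ with
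\[
\pi^{\qs}(\phi)=\varpi_0(\phi)/\varpi_0(1).
\]
Since $\Psi_0>0$ on $\mathcal B_\eta$, item (ii) follows from \eqref{eq:ren}. Integrating \eqref{eq:ren} over $v$ shows that the conditional laws converge to $\pi^{\qs}$ for every initial law on $\mathcal B_\eta$. This gives the uniqueness claim in (i).

\paragraph{Quasi-stationarity}
Fix $t\ge0$. Choose $v_T\sim\pi_T$ and $v\sim\pi^{\qs}$, independent of the noise, so that $\E|v_T-v|_k^2\le Ke^{-\gamma T}$. Put $x=e^{-\gamma T/4}$. By \eqref{eq:contr}, the processes $|V^{v_T}|_k^2$ and $|V^v|_k^2$ stay within distance $x$ with probability tending to one.

On that event, exactly one of the two solutions can survive up to time $t$ only if the maximum of $|V^{v_T}|_k^2$ over $[0,t]$ lies within $x$ of $\eta$. By the Markov property and Proposition \ref{prop:graze}, the probability of this is at most
\[
\frac{\PP(|X^*(T+t)-\eta|\le x)}{\PP_0(\tau>T)}\le K(T+t)\,e^{(\Lambda-\gamma/64)T}.
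\]
For small $\sigma$ this tends to zero as $T\to\infty$. For Lipschitz $\phi$ we hence obtain
\[
\E_{\pi^{\qs}}[\phi(V(t));\tau>t]=\lim_{T\to\infty}\frac{\E_0[\phi(V(T+t));\tau>T+t]}{\PP_0(\tau>T)}=e^{-\Lambda t}\pi^{\qs}(\phi).
\]
The case $t=0$ shows that $\pi^{\qs}(\mathcal B_\eta)=1$. This completes the proof of (i).

\paragraph{Convergence of the speed}
We take $\phi=1$ in \eqref{eq:ren} and differentiate at $\xi=0$, using Cauchy's estimate for the error term. This gives $\E_v[\Gamma(T)\mid\tau>T]=c^{\qs}T+O(1)$.

Substituting $\xi=iy/\sqrt T$ instead, we see that the conditional characteristic function of $(\Gamma(T)-c^{\qs}T)/\sqrt T$ converges to $e^{-Dy^2/2}$. This proves the central limit theorem and shows that $D\ge0$.

For small real $\xi$, the Markov property at time $T/2$ and \eqref{eq:ren} give
\[
\E_v[e^{\xi\Gamma(T/2)}\mid\tau>T]\le K_v\,e^{T[\omega(\xi)-\omega(0)]/2}
\]
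for large $T$. Jensen's inequality then yields
\[
\limsup_{T\to\infty}\ \frac{2\xi}T\,\E_v[\Gamma(\tfrac12T)\mid\tau>T]\le\omega(\xi)-\omega(0).
\]
Letting $\xi\to0$ from both sides, we find $\frac2T\E_v[\Gamma(\frac12T)\mid\tau>T]\to c^{\qs}$. The limit in \eqref{eq:goal} therefore equals $2c^{\qs}-c^{\qs}=c^{\qs}$, which proves (iii).

Finally, (iv) follows by taking $\delta=0$, $t=T$ and $s=0$ in Theorem \ref{thm:ce} and letting $T\to\infty$.\qed

\end{document}
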